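\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{}[theorem]

\newcommand{\del}{\backslash}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\sloppy

\title{Uniform Circuit Covers of Signed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A $k$-cover of a signed graph is a family of signed circuits that uses every edge exactly $k$ times. Fan conjectured that every flow-admissible signed graph has a 6-cover, but no single value of $k$ was known to work for all of them. We prove that every flow-admissible signed graph has a 12-cover, and that Fan's conjecture holds for signed graphs of maximum degree at most three. We also lower the upper bound on the length of a shortest signed circuit cover from $\frac{19}{6}|E|$ to $\frac{8}{3}|E|$.
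\end{abstract}

\maketitle

\section{Introduction}
Graphs in this paper are finite and may have loops and parallel edges. A loop contributes two to the degree of its end. A graph is {\sl subcubic} if all degrees are at most three, and {\sl Eulerian} if it is connected and all degrees are even. A {\sl signed graph} is a graph in which each edge $e$ carries a sign $\sigma(e)\in\{1,-1\}$; the edge is {\sl positive} or {\sl negative} accordingly. By a {\sl circuit} we mean a connected 2-regular subgraph. It is {\sl balanced} or {\sl unbalanced} according as its number of negative edges is even or odd.

A {\sl barbell} consists either of two unbalanced circuits with exactly one common vertex, or of two vertex-disjoint unbalanced circuits and a path between them that has no internal vertex on either. Balanced circuits and barbells are called {\sl signed circuits}; they are the circuits of the signed-graphic matroid \cite{Zas}. A signed graph is {\sl flow-admissible} if every edge lies in a signed circuit. Equivalently, it has a nowhere-zero integer flow \cite{Bou}.

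A {\sl $k$-cover} is a family of signed circuits, with repetition allowed, that uses every edge exactly $k$ times. When all edges are positive, the situation is well understood. Every bridgeless graph has a 4-cover by Bermond, Jackson and Jaeger \cite{BJJ} and a 6-cover by Fan \cite{F}, and in 2026 OpenAI proved that it has a 2-cover (see \cite{Oum}).

Negative edges bring new obstructions, as the following cubic versions of two examples of Fan \cite{F-2} show. Attach a negative loop to each leaf of $K_{1,3}$. Every signed circuit uses exactly two of the three non-loop edges, so a $k$-cover requires $2\mid 3k$. Next take an unbalanced circuit of length two, add a pendant edge at each of its vertices, and attach a negative loop to both leaves. Every signed circuit uses exactly three of the four non-loop edges, so a $k$-cover requires $3\mid 4k$. Hence only multiples of 6 can work for all flow-admissible signed graphs. Fan \cite{F-2} conjectured that the least one does.

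\begin{conjecture}\label{Fan}
Every flow-admissible signed graph has a $6$-cover.
\end{conjecture}

Bao, Chen and Fan \cite{BCF} proved the conjecture for signed Eulerian graphs. J.~Chen and Fan \cite{CF} extended this to signed graphs in which deleting all cut-edges leaves only Eulerian components, and Lu, Luo, Miao and Zhang \cite{LLMZ} proved the conjecture for signed graphs with no $K_4$-minor. It is pointed out in \cite{BCF} that even the existence of one integer $k$ that works for all flow-admissible signed graphs was open, and to our knowledge it has remained so. Our first result settles this question.

\begin{theorem}\label{twelve}
Every flow-admissible signed graph has a $12$-cover.
\end{theorem}

So the least such $k$ is 6 or 12. We do not prove Conjecture \ref{Fan} in full, but we prove it for all cubic graphs, with no assumption on connectivity or edge-colourability. Below, loops and cut-edges count as blocks.

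\begin{theorem}\label{six}
Every flow-admissible subcubic signed graph has a $6$-cover. More generally, a flow-admissible signed graph has a $6$-cover if each of its blocks $B$ satisfies one of the following.
\begin{itemize}
\item[(1)] $B$ is Eulerian.
\item[(2)] $B$ has no $K_4$-minor.
\item[(3)] $B$ is subcubic, and each vertex that $B$ shares with another block has degree at most two in $B$.
\end{itemize}
\end{theorem}

By the examples above, it follows that all flow-admissible cubic signed graphs have $k$-covers if and only if $6\mid k$. The second part of Theorem \ref{six} contains the three earlier cases of the conjecture. It is obtained by gluing the first part to the theorems of \cite{BCF} and \cite{LLMZ}, which are used nowhere else. We do not use the existence of 2-covers of bridgeless graphs.

Our method also gives short covers. Let $scc(G)$ be the least total number of edges in a family of signed circuits that uses every edge of $G$ at least once. The best earlier bounds that we know of are $\frac{19}{6}|E(G)|$ in general \cite{WY2}, $\frac{26}{9}|E(G)|$ for 2-edge-connected cubic graphs \cite{WY1}, and $\frac{20}{9}|E(G)|$ for 3-edge-colourable cubic graphs \cite{XLH}. We improve all three.

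\begin{corollary}\label{short}
Every flow-admissible signed graph $G$ satisfies $scc(G)\leq\frac83|E(G)|$. If $G$ is also subcubic, then $scc(G)\leq 2|E(G)|$.
\end{corollary}

The plan of deriving a 6-cover from a 6-flow goes back to Fan \cite{F}. For signed graphs, a flow theorem of DeVos, Li, Lu, Luo, Zhang and Zhang \cite{DLLLZZ} supplies four subgraphs with nowhere-zero $\ZZ_3$-flows that use every edge three times. For ordinary graphs this essentially finishes the proof, since a cubic graph with such a flow is bipartite. In contrast, every cubic graph has such a flow once all its edges are made negative. Our main work is to show that a signed graph with a nowhere-zero $\ZZ_3$-flow has a 4-cover, and a 2-cover if it is subcubic.

Section 2 collects what we need about flows and trails. In Section 3 we construct a special edge-colouring of a signed graph with a nowhere-zero $\ZZ_3$-flow. The results above are deduced from it in Section 4.

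\section{Preliminaries}
We often identify a subgraph with its edge-set, and we ignore isolated vertices when decomposing a graph into edge-disjoint subgraphs. An {\sl $(m,k)$-cover} of a signed graph $G$ is a list of $m$ subgraphs, each a possibly empty union of edge-disjoint signed circuits, such that every edge is in exactly $k$ of them. An $(m,k)$-cover yields a $k$-cover. If $G$ decomposes into subgraphs that have $(m,k)$-covers, then $G$ has an $(m,k)$-cover.

Each edge consists of two half-edges. An {\sl orientation} assigns a value $\tau(h)\in\{1,-1\}$ to each half-edge $h$ so that $\tau(h)\tau(h')=-\sigma(e)$ whenever $h,h'$ form an edge $e$. We call $h$ {\sl outgoing} if $\tau(h)=1$, and {\sl incoming} otherwise. To {\sl reverse} an edge is to negate $\tau$ on both of its half-edges. For $F\subseteq E(G)$ and $v\in V(G)$, let $\partial F(v)$ be the sum of $\tau(h)$ over the half-edges $h$ at $v$ that belong to edges of $F$. It has the same parity as the degree of $v$ in $F$.

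Let $\Gamma$ be an abelian group. A {\sl $\Gamma$-flow} is a map $f:E(G)\to\Gamma$ such that $\sum_h\tau(h)f(e_h)=0$ at every vertex, where $h$ runs over the half-edges at that vertex and $e_h$ is the edge containing $h$. Its {\sl support} is the set of edges on which it is nonzero, and it is {\sl nowhere-zero} if its support is $E(G)$. Reversing the edges of value $-1$ shows that $G$ has a nowhere-zero $\ZZ_3$-flow if and only if it has an orientation with $\partial G(v)\equiv0\pmod 3$ for all $v$. This is called a {\sl modulo $3$ orientation}.

We quote two results on flows.

\begin{theorem}[{\cite[Theorem 1.3]{DLLLZZ}}]\label{balanced flow}
Every flow-admissible signed graph has a $\ZZ_2$-flow $f_1$ and a $\ZZ_3$-flow $f_2$ such that every edge is in the support of $f_1$ or $f_2$, and the support of $f_1$ has an even number of negative edges.
\end{theorem}

\begin{lemma}[{\cite[Theorem 1.5]{CLLZ}}]\label{lift}
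Let $f_1$ be a $\ZZ_2$-flow of a connected signed graph, and assume that its support has an even number of negative edges. Then there is an integer flow $g$ with values in $\{0,\pm1,\pm2\}$ such that $g(e)=\pm1$ exactly when $f_1(e)\neq0$.
\end{lemma}

\begin{lemma}\label{four}
Every flow-admissible signed graph $G$ has four subgraphs, each with a nowhere-zero $\ZZ_3$-flow, such that every edge is in exactly three of them.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected. Take $f_1,f_2$ from Theorem \ref{balanced flow} and $g$ from Lemma \ref{lift}, and reduce $g$ modulo 3. For every edge $e$, the vector $(g(e),f_2(e))\in\ZZ_3^2$ is nonzero. Hence exactly one of the $\ZZ_3$-flows $g$, $f_2$, $g+f_2$, $g-f_2$ vanishes on $e$. Their supports are the required subgraphs.
\end{proof}

A {\sl trail} $W=v_0e_1v_1\ldots e_mv_m$ is a walk with distinct edges, each traversed from one of its half-edges to the other. Its {\sl internal} vertices are $v_1,\ldots,v_{m-1}$. Its sign $\sigma(W)$ is the product of the signs of its edges, and $W$ is {\sl positive} or {\sl negative} accordingly. We say that $W$ is {\sl directed} if, for $0<i<m$, the half-edges by which it enters and leaves $v_i$ have opposite values of $\tau$. The edges of any trail can be oriented so that the trail is directed and $\tau$ has a prescribed value on its first half-edge. If a directed trail $W$ has first half-edge $h$ and last half-edge $h'$, then induction on its length gives
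\begin{equation}\label{ends}
\tau(h)\tau(h')=-\sigma(W).
\end{equation}
Moreover, all contributions to $\partial W$ cancel except those of $h$ and $h'$.

\begin{lemma}\label{trail}
Let $K$ be a connected oriented signed graph, and $v$ a vertex with $\partial K(v)>0$. Let $Z\subseteq V(K)-\{v\}$, and assume that $\partial K(u)=0$ for all $u\notin Z\cup\{v\}$. Then $K$ has a directed trail $W$, starting with an outgoing half-edge at $v$, such that
\begin{itemize}
\item[(1)] if $Z\neq\emptyset$, then $W$ ends in $Z$ and has no internal vertex in $Z$; and
\item[(2)] if $Z=\emptyset$, then $W$ ends with an outgoing half-edge at $v$.
\end{itemize}
\end{lemma}
\begin{proof}
At each vertex outside $Z$, pair the incoming half-edges with distinct outgoing ones. This leaves unpaired all half-edges at $Z$ and exactly $\partial K(v)$ outgoing half-edges at $v$. Following the pairs decomposes $K$ into directed trails with no internal vertex in $Z$. Each trail either begins and ends with unpaired half-edges, or is {\sl cyclic}, meaning that all its half-edges are paired. Call a trail a {\sl $v$-trail} if it has an unpaired half-edge at $v$. There is at least one $v$-trail, which proves (2).

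Assume that $Z\neq\emptyset$ and that no pairing gives a $v$-trail with an end in $Z$. Choose the pairing so that the $v$-trails have as many edges as possible in total. They avoid $Z$, so they do not exhaust $K$. Since $K$ is connected, some $v$-trail $W$ shares a vertex $u\notin Z$ with a trail $W'$ that is not a $v$-trail. As $W'$ contains a pair at $u$, there are half-edges $h$ of $W$ and $h'$ of $W'$ at $u$ with $\tau(h)=\tau(h')$. Exchange the roles of $h$ and $h'$ in the pairing. If $W'$ is cyclic, this merges $W'$ into $W$, contrary to our choice. Otherwise both ends of $W'$ are in $Z$, and we obtain a $v$-trail with an end in $Z$, again a contradiction.
\end{proof}

Finally, a {\sl quasi-circuit} is a signed graph of one of the following types.
\begin{itemize}
\item[(Q1)] An Eulerian graph with at least one edge and an even number of negative edges.
\item[(Q2)] A union $A\cup P\cup B$, where $A$ and $B$ are vertex-disjoint Eulerian graphs, each with an odd number of negative edges, and $P$ is a trail from $A$ to $B$ with no internal vertex in $A\cup B$.
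\end{itemize}
In a subcubic graph, an Eulerian subgraph with an edge is a circuit, and the internal vertices of a trail are distinct. So every subcubic quasi-circuit is a signed circuit.

\section{Signed graphs with modulo 3 orientations}
Throughout this section, $G$ is a connected signed graph with a fixed modulo 3 orientation. A {\sl colouring} is a partition of $E(G)$ into three possibly empty colour classes $E_1,E_2,E_3$; it need not be proper. For distinct colours $a,b$, the {\sl layer} $G_{ab}$ is the spanning subgraph with edge-set $E_a\cup E_b$. We will find a colouring whose three layers decompose into quasi-circuits.

We treat the vertices one at a time, evening out the colours at each by exchanges along two-coloured trails. Such exchanges are classical, as in K\H{o}nig's edge-colouring theorem and de Werra's equitable colourings \cite{dW}. In a signed graph they can fail. We give up on a vertex only when they fail for {\em every} colouring that respects the earlier decisions. The obstruction is then present in all colourings considered later, and it becomes the part $A$ or $B$ of a quasi-circuit.

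For a colouring and a vertex $v$, put $d_a(v)=\partial E_a(v)$. Orient $G_{ab}$ by reversing the edges of colour $b$, and write $\partial_{ab}$ for the operator $\partial$ in this orientation. Thus
\[
\partial_{ab}G_{ab}(v)=d_a(v)-d_b(v).
\]
To {\sl swap} a set $F\subseteq E_a\cup E_b$ is to exchange the colours $a$ and $b$ on $F$. At each vertex $v$ this has the effect
\begin{equation}\label{swap}
d_a(v)\mapsto d_a(v)-\partial_{ab}F(v),\qquad d_b(v)\mapsto d_b(v)+\partial_{ab}F(v).
\end{equation}

A vertex $v$ is {\sl level} if $d_1(v)=d_2(v)=d_3(v)$. Let $s$ be a non-loop edge at $v$, let $a$ be its colour, and let $\eps$ be the value of $\tau$ on its half-edge at $v$. We say that $v$ {\sl hangs on} $s$ if
\[
d_a(v)-d_b(v)=3\eps\quad\text{for both colours } b\neq a.
\]

A {\sl scheme} $\cS$ consists of sets $T\subseteq X\subseteq V(G)$ and, for each $w\in T$, a non-loop edge $s_w$ at $w$. A colouring {\sl fits} $\cS$ if every vertex of $X-T$ is level and every $w\in T$ hangs on $s_w$. Given such a colouring, a vertex $w$ is {\sl active} in $G_{ab}$ if $w\in T$ and $s_w\in G_{ab}$. Its {\sl head} in $G_{ab}$ is then the component $H_w$ of $G_{ab}\del s_w$ containing $w$. The vertices of $X$ that are not active in $G_{ab}$ are {\sl neutral} in $G_{ab}$. Every neutral vertex $u$ satisfies $\partial_{ab}G_{ab}(u)=0$.

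We say that $\cS$ is {\sl stable} if it has the following properties.
\begin{itemize}
\item[(S1)] Some colouring fits $\cS$.
\item[(S2)] For every colouring that fits $\cS$, every layer, and every vertex $w$ active in that layer, all vertices of $H_w$ other than $w$ are neutral, and $H_w$ does not contain the other end of $s_w$.
\end{itemize}
In (S2), therefore, $V(H_w)\subseteq X$, and $s_w$ is the only edge of the layer that meets $V(H_w)$ and is not in $H_w$.

Given a colouring that fits $\cS$, call a set $F\subseteq E_a\cup E_b$ {\sl safe} if $\partial_{ab}F(u)=0$ at every neutral vertex $u$, and $F$ contains all or none of the edges of $G_{ab}$ at each active vertex. Swapping a safe set gives another colouring that fits $\cS$. Indeed, by \eqref{swap} the numbers $d_a(u),d_b(u)$ do not change at a neutral vertex $u$, nor does the colour of $s_u$ if $u\in T$. At an active vertex $w$, either nothing changes, or $d_a(w)$ and $d_b(w)$ are exchanged and $s_w$ changes colour accordingly.

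Let $v\notin X$. A non-loop edge $s=vw$ is {\sl free} at $v$ if either $w\notin X$, or $w\in T$ and $s=s_w$.

\begin{lemma}\label{free}
Let $\cS$ be stable, and let $s$ be free at a vertex $v\notin X$. Any colouring that fits $\cS$ can be changed into one that fits $\cS$ and gives $s$ a prescribed colour, without changing the colour of any other edge at $v$.
\end{lemma}
\begin{proof}
Let $s=vw$ have colour $a$, and let $b\neq a$ be the prescribed colour. If $w\notin X$, simply recolour $s$. Otherwise $w$ is active in $G_{ab}$, and (S2) shows that $H_w\cup\{s\}$ is safe and that $v\notin V(H_w)$. Swap this set.
\end{proof}

\begin{lemma}\label{minimal}
Let $\cS$ be stable, let $v\notin X$, and let $S$ be empty or consist of one edge that is free at $v$. Put $x_a=\partial(E_a-S)(v)$ for each colour $a$. Consider any colouring that minimises $x_1^2+x_2^2+x_3^2$ among those that fit $\cS$. If $x_a-x_b\geq2$, then
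\begin{itemize}
\item[(1)] in the component $K$ of $G_{ab}\del S$ containing $v$, every vertex other than $v$ is neutral; and
\item[(2)] $x_a-x_b=2$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $D=x_a-x_b=\partial_{ab}K(v)$. Let $Z$ be the set of vertices of $K$, other than $v$, that are active or lie outside $X$. If $S$ contains an edge of $G_{ab}$, then neither end of this edge is neutral. So $\partial_{ab}K(u)=0$ for all $u\in V(K)-(Z\cup\{v\})$. Apply Lemma \ref{trail} to $K$, with the orientation of $G_{ab}$, to obtain a trail $W$.

Assume that $Z\neq\emptyset$, and let $w\in Z$ be the last vertex of $W$. If $w\notin X$, put $F=W$; this set meets no active vertex. If $w$ is active, put $F=W\cup H_w$. In this case $W$ starts outside $H_w$, so it first reaches $H_w$ by the edge $s_w$, and there it ends. Thus $W$ and $H_w$ are edge-disjoint, and $F$ contains all edges of $G_{ab}$ at $w$. By (S2), $F$ meets no other active vertex, and $\partial_{ab}H_w$ vanishes away from $w$. In both cases $F$ is safe, $F\cap S=\emptyset$, and $\partial_{ab}F(v)=1$. Swapping $F$ replaces $(x_a,x_b)$ by $(x_a-1,x_b+1)$, which changes the sum of squares by $2-2D<0$. This contradiction proves (1).

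Since $Z=\emptyset$, the trail $W$ is safe and $\partial_{ab}W(v)=2$. Swapping it changes the sum of squares by $8-4D$. Hence $D\leq 2$, which proves (2).
\end{proof}

To {\sl extend} $\cS$ to a vertex $v\notin X$ is to add $v$ to $X$, and possibly also to $T$ with some edge $s_v$, keeping all other data.

\begin{lemma}\label{extend}
Let $\cS$ be stable, and let $v\notin X$.
\begin{itemize}
\item[(1)] If $s$ is free at $v$, then $\cS$ has a stable extension to $v$ in which $v\notin T$ or $s_v=s$.
\item[(2)] If $X=V(G)-\{v\}$ and $T=\emptyset$, then $\cS$ has a stable extension to $v$.
\end{itemize}
\end{lemma}
\begin{proof}
A colouring that fits an extension of $\cS$ also fits $\cS$. So in any extension, (S2) continues to hold for the old members of $T$. In particular, if $v$ is level in some colouring that fits $\cS$, then adding $v$ to $X$ but not to $T$ gives a stable scheme. We may therefore assume that there is no such colouring.

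First consider (1). Let $\eps$ be the value of $\tau$ on the half-edge of $s$ at $v$, and use the notation of Lemma \ref{minimal} with $S=\{s\}$. As $\partial G(v)\equiv0\pmod3$, there is an integer $t$, independent of the colouring, such that
\[
x_1+x_2+x_3=\partial G(v)-\eps=3t+2\eps .
\]
Take a minimising colouring as in Lemma \ref{minimal}. The three integers $\eps(x_a-t)$ have sum 2 and differ pairwise by at most 2. Hence, up to order, $(x_1,x_2,x_3)$ is
\[
(t+\eps,\,t+\eps,\,t)\qquad\text{or}\qquad(t+2\eps,\,t,\,t).
\]
In the first case, use Lemma \ref{free} to give $s$ the colour whose entry is $t$. Then $v$ is level, contrary to our assumption. So the second case holds. Use Lemma \ref{free} to give $s$ the colour whose entry is $t+2\eps$. Then $v$ hangs on $s$. Thus the extension $\cS'$ with $v\in T$ and $s_v=s$ satisfies (S1).

Now take an arbitrary colouring that fits $\cS'$. Since $v$ hangs on $s$, its triple is again $(t+2\eps,t,t)$ up to order, with the entry $t+2\eps$ at the colour $a$ of $s$. So this colouring also minimises the sum of squares among all colourings that fit $\cS$. Let $b\neq a$. Apply Lemma \ref{minimal} (1) to $(a,b)$ if $\eps=1$, and to $(b,a)$ if $\eps=-1$. It shows that all vertices other than $v$ in the head of $v$ in $G_{ab}$ are neutral with respect to $\cS$. The other end of $s$ is not among them, since it is active or lies outside $X$. Hence $\cS'$ satisfies (S2).

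For (2), take a minimising colouring with $S=\emptyset$. Every vertex other than $v$ is level, so it has even degree in each layer. Then $v$ has even degree in each layer too. By Lemma \ref{minimal}, all differences $x_a-x_b$ lie in $\{0,\pm2\}$. Since $x_1+x_2+x_3\equiv0\pmod3$, they all vanish. Thus $v$ is level, contrary to our assumption.
\end{proof}

\begin{lemma}\label{full}
There is a stable scheme with $X=V(G)$.
\end{lemma}
\begin{proof}
The scheme with $X=\emptyset$ is stable. We extend it one vertex at a time. Until the last step we keep two properties: $G-X$ is connected, and if $T\neq\emptyset$ then some edge $s_w$ has an end outside $X$.

Assume that $G-X$ has at least two vertices. Choose $r\notin X$, taking an end of some $s_w$ if $T\neq\emptyset$. Let $v\neq r$ be a leaf of a spanning tree of $G-X$, and let $s$ be the tree edge at $v$. Then $s$ is free at $v$, and we apply Lemma \ref{extend} (1). The first property persists because $v$ is a leaf. The second is witnessed by $r$ if $T$ was already nonempty, and by the other end of $s$ if $T$ has just become $\{v\}$.

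When only one vertex $v$ remains, either $T=\emptyset$ or some $s_w$ is free at $v$. Lemma \ref{extend} applies in both cases.
\end{proof}

\begin{theorem}\label{layers}
There is a colouring of $G$ in which each of the three layers decomposes into quasi-circuits.
\end{theorem}
\begin{proof}
Take a colouring that fits a stable scheme with $X=V(G)$, and consider a layer $G_{ab}$. Every vertex is active or neutral.

Let $w$ be active. Since $w$ hangs on $s_w$, we have $\partial_{ab}H_w(w)=\pm2$, and by (S2), $\partial_{ab}H_w$ vanishes elsewhere. So $H_w$ is Eulerian. A positive edge contributes 0 to $\sum_u\partial_{ab}H_w(u)$ and a negative edge contributes $\pm2$. Hence $H_w$ has an odd number of negative edges.

The heads of distinct active vertices $w,w'$ are vertex-disjoint. Indeed, $w'\notin V(H_w)$ by (S2), so $H_w$ is a connected subgraph of $G_{ab}\del s_{w'}$. If it met $H_{w'}$, we would have $w\in V(H_{w'})$, contrary to (S2).

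Let $L$ be obtained from $G_{ab}$ by deleting the edges of all heads. In $L$, the active vertices have degree one, the other vertices of the heads have degree zero, and $\partial_{ab}L(u)=0$ at every neutral vertex $u$. Pair the incoming and outgoing half-edges of $L$ at each neutral vertex, and follow the pairs to decompose $L$ into directed trails. The cyclic trails are positive by \eqref{ends}, so they are of type (Q1). Every other trail joins two distinct active vertices and has no internal vertex in a head. Together with the heads of its ends it forms a graph of type (Q2). Each active vertex is an end of exactly one trail, so each head is used exactly once.
\end{proof}

\section{Proofs of Theorems \ref{twelve} and \ref{six}}
The subcubic case is now immediate.

\begin{lemma}\label{subcubic}
Every subcubic signed graph with a nowhere-zero $\ZZ_3$-flow has a $(3,2)$-cover.
\end{lemma}
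\begin{proof}
Apply Theorem \ref{layers} to each component. Every edge lies in exactly two layers, and subcubic quasi-circuits are signed circuits.
\end{proof}

For larger degrees we must cover the quasi-circuits themselves. For type (Q1), the existence of a 2-cover is due to Lu, Cheng, Luo and Zhang \cite{LCLZ}, and related covers appear in \cite{KLMR}. We derive both types from Lemma \ref{subcubic}.

\begin{lemma}\label{quasi}
Every quasi-circuit has a $(3,2)$-cover.
\end{lemma}
\begin{proof}
Let $K$ be a counterexample with the fewest edges. Then $K$ does not decompose into two quasi-circuits. If $K$ is of type (Q1), regard it as one positive closed trail. If it is of type (Q2), regard it as three trails $A,P,B$, where $A$ and $B$ are negative closed trails starting at the ends of $P$.

Let $W=v_0e_1v_1\ldots e_mv_m$ be any of these trails, and write $W[i,j]$ for its part from $v_i$ to $v_j$. A {\sl repetition} of $W$ is a pair $(i,j)$ with $0\leq i<j<m$ and $v_i=v_j$. The edges of $W$ cannot be partitioned into a nonempty positive closed trail and a nonempty trail $W'$ with the same ends as $W$. Otherwise $W'$ has the same sign as $W$, and replacing $W$ by $W'$ leaves a quasi-circuit, so $K$ decomposes into two quasi-circuits.

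\begin{claim}\label{negative}
For each repetition $(i,j)$, the trail $W[i,j]$ is negative. No vertex occurs three times among $v_0,\ldots,v_{m-1}$, and in type (Q2) the vertex $v_0$ occurs only once.
\end{claim}
\begin{proof}[Subproof]
The first assertion follows from the preceding observation. If $v_i=v_j=v_k$ with $i<j<k<m$, then $W[i,j]$, $W[j,k]$ and $W[i,k]$ are all negative, which is impossible. The last assertion holds for $P$ by definition. If $W$ is $A$ or $B$ and $(0,j)$ is a repetition, then $W[j,m]$ is a positive closed trail that can be removed from $W$, a contradiction.
\end{proof}

\begin{claim}\label{nested}
There are no repetitions $(i,j)$ and $(k,l)$ of $W$ with $i<k<j<l$.
\end{claim}
\begin{proof}[Subproof]
Suppose there are. By \ref{negative}, the trails $W[i,k]$ and $W[j,l]$ have the same sign. They also have the same ends, so together they form a positive closed trail. The other edges of $W$ form a trail from $v_0$ to $v_m$: follow $W[0,i]$, then $W[k,j]$ backwards, then $W[l,m]$. This is a contradiction.
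\end{proof}

By \ref{negative} and \ref{nested}, for each repetition $(i,j)$ the vertex $u=v_i$ has degree four in $K$, and it is the only vertex that $W[i,j]$ shares with the rest of $K$. Every vertex that does not arise in this way has degree at most three.

Orient $K$ so that its one or three trails are directed. In type (Q1), we have $\partial K=0$ everywhere by \eqref{ends}. In type (Q2), the first and last half-edges of $A$ have the same value of $\tau$, and we choose it to agree with the half-edge of $P$ at that vertex. Do the same for $B$. Then $\partial K$ is $\pm3$ at the ends of $P$ and 0 elsewhere.

Let $u$ arise from a repetition $(i,j)$. By \eqref{ends}, the two half-edges of $W[i,j]$ at $u$ have the same value $\eta$, so the other two have value $-\eta$. Split $u$ into a vertex $u'$ with the former two half-edges and a vertex $u''$ with the latter two. Add a positive edge $u'u''$, with value $\eta$ at $u'$ and $-\eta$ at $u''$. Doing this for all repetitions gives a subcubic signed graph $K'$ with a modulo 3 orientation, in which every new edge is a cut-edge.

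By Lemma \ref{subcubic}, $K'$ has a $(3,2)$-cover. If a signed circuit of $K'$ contains both $u'$ and $u''$, then it is a barbell whose path contains the cut-edge $u'u''$. So contracting the new edges turns each signed circuit of $K'$ into a signed circuit of $K$. Hence $K$ has a $(3,2)$-cover, a contradiction.
\end{proof}

We now prove Theorem \ref{twelve} and the first part of Theorem \ref{six} in a more precise form.

\begin{theorem}\label{precise}
Let $G$ be a signed graph.
\begin{itemize}
\item[(1)] If $G$ has a nowhere-zero $\ZZ_3$-flow, then it has a $(9,4)$-cover.
\item[(2)] If $G$ is flow-admissible, then it has a $(36,12)$-cover.
\item[(3)] If $G$ is flow-admissible and subcubic, then it has a $(12,6)$-cover.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $G$ is connected. For (1), each of the three layers given by Theorem \ref{layers} has a $(3,2)$-cover by Lemma \ref{quasi}, and every edge is in exactly two layers. For (2), apply (1) to the four subgraphs given by Lemma \ref{four}. For (3), apply Lemma \ref{subcubic} to them instead.
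\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{six}]
Let $G$ be a counterexample with the fewest edges. We may assume that $G$ is connected. It has no positive loop, since such a loop lies in no signed circuit other than itself. We first reduce at cut-vertices, as in \cite{BCF,LLMZ}.

Suppose that $G$ decomposes into connected subgraphs $G_1,G_2$, each with at least two edges, that have exactly one common vertex $v$. A signed circuit with edges in both is a barbell with one unbalanced circuit in each. So if $G_1$ or $G_2$ has no unbalanced circuit, then both are flow-admissible. They then have 6-covers by minimality, and so does $G$. Otherwise, obtain $G_i^+$ from $G_i$ by adding a negative loop $\ell_i$ at $v$. The loop $\ell_i$ lies in a barbell of $G_i^+$. If a signed circuit $C$ of $G$ has edges on both sides, then $(C\cap G_i)\cup\{\ell_i\}$ is a barbell of $G_i^+$. Hence $G_i^+$ is flow-admissible. It satisfies the condition on blocks and has fewer edges than $G$, so it has a 6-cover. Match the six barbells containing $\ell_1$ with the six containing $\ell_2$, and replace each matched pair by its union without $\ell_1,\ell_2$. This gives a 6-cover of $G$, a contradiction.

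Thus there is no such decomposition. Since $G$ has no vertex of degree one, either $G$ has a single vertex, or it consists of one block $B$ and possibly some negative loops at distinct vertices of $B$. If $G$ has a single vertex or $B$ is Eulerian, then $G$ is Eulerian and has a 6-cover by \cite{BCF}. If $B$ has no $K_4$-minor, then neither has $G$, and $G$ has a 6-cover by \cite{LLMZ}. So $B$ satisfies (3). Move each loop to a new vertex, joined to its old end by a new edge. The resulting signed graph is subcubic, and its signed circuits correspond to those of $G$ under contraction of the new edges. In particular it is flow-admissible. Theorem \ref{precise} (3) now gives a 6-cover of $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{short}]
Any two of the four subgraphs in Lemma \ref{four} cover $G$, and the two smallest have at most $\frac32|E(G)|$ edges in total. Similarly, if three subgraphs use every edge of a graph $H$ exactly twice, then the two smallest cover $H$ and have at most $\frac43|E(H)|$ edges in total. By Theorem \ref{layers}, $G$ is therefore covered by quasi-circuits with at most $\frac43\cdot\frac32|E(G)|=2|E(G)|$ edges in total. If $G$ is subcubic, these are signed circuits. In general, Lemma \ref{quasi} lets us replace them by signed circuits at the cost of one more factor $\frac43$.
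\end{proof}

The gap between 12 and 6 comes only from Lemma \ref{quasi}, and a quasi-circuit need not have a 1-cover: consider a balanced circuit of length two with a negative loop at each vertex. By Lemma \ref{four}, Conjecture \ref{Fan} would follow if every signed graph with a nowhere-zero $\ZZ_3$-flow had a 2-cover. We leave this open.

\end{document}
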